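\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}.}
\newcommand{\fin}{\hfill$\blacksquare$\par\medskip}

\title{Integrability Theory for Continuous Demand:\\ Closedness and the Osgood Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much regularity is needed to calculate utility from demand. First, every continuous pointwise limit of demand functions is a demand function. This removes the Lipschitz conditions, Walras' law, and uniform convergence from a theorem of Hosoya (2022). Second, the calculated utility functions converge at every positive continuity point whenever Shephard's equation for the limit has unique concave solutions. No condition on ranges or inverse demand is needed. Third, among continuous Sobolev candidates of demand that satisfy Walras' law and have a given modulus of continuity $\omega$ in income, the Slutsky conditions characterize demand functions if $\int_0^1dr/\omega(r)=\infty$. With three or more commodities, this condition is also necessary: for every other modulus, there is an everywhere differentiable candidate that agrees with a demand function near each point but is not a demand function. The same condition is the exact threshold for the continuity of the utility calculation.
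\end{abstract}

\section{Introduction}
Welfare analysis requires a utility function, but purchase data yield only an estimate of a demand function. Integrability theory connects the two. To use it in estimation, we must answer three questions. Is the limit of a sequence of demand functions again a demand function? Do the calculated utility functions converge? Can we recognize a demand function from its Slutsky matrix?

Hosoya (2022) answered these questions for locally Lipschitz functions that satisfy Walras' law. His Theorem 1 shows that a locally uniform limit of such demand functions is a demand function, provided that the limit is also locally Lipschitz. His Theorem 2 shows that the utility functions converge if, in addition, every function has a sufficiently large range and a well-behaved inverse demand correspondence. Both results rest on his Proposition 1, which derives a utility function from the symmetry and negative semi-definiteness of the Slutsky matrix almost everywhere. However, the Lipschitz property is not preserved by uniform limits. The purpose of this paper is to find what should replace it.

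For the first question, continuity is enough. A continuous candidate of demand that satisfies Walras' law is a demand function if and only if Shephard's equation has a concave solution through every point (Proposition 1). Moreover, every continuous pointwise limit of arbitrary demand functions is a demand function (Theorem 1). This identifies the completion of the space that Hosoya studied (Corollary 1).

For the second question, it is enough that the concave solutions for the limit are unique. We construct a utility function on the whole consumption set (Proposition 2) and prove a convergence theorem in which the approximating demand functions may even be discontinuous (Theorem 2).

For the third question, there is an exact threshold. Let $\omega$ be a modulus of continuity of demand with respect to income. If $\omega$ satisfies Osgood's condition $\int_0^1dr/\omega(r)=\infty$, then the Slutsky conditions characterize demand functions, under a variation condition that makes the Slutsky matrix meaningful (Theorem 3). Only continuity is assumed in prices. If $\omega$ violates Osgood's condition and there are at least three commodities, then no local test can recognize demand functions. For such $\omega$, the calculation of utility also becomes discontinuous (Theorem 4). For example, the theory holds for $r\log(1/r)\log\log(1/r)$, and fails for $r(\log(1/r))^{1+\varepsilon}$ and for every H\"older exponent less than one.

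Section 2 gives the definitions. Section 3 treats the calculation of utility, and Section 4 states the main results. Section 5 discusses related work and open problems, and Section 6 concludes. All proofs are in Section 7.

\section{Notation and Definitions}
Let $n\ge2$, $\Omega=\R^n_+$, and $U=\R^n_{++}\times\R_{++}$. We write $e_i$ for the $i$-th unit vector, $\one=(1,\dots,1)$, and $x\gg0$ for $x\in\R^n_{++}$. A reference price $\bar p\gg0$ is fixed throughout.

A function $f:U\to\Omega$ is a {\bf candidate of demand} (CoD) if $p\cdot f(p,m)\le m$. It satisfies {\bf Walras' law} if equality always holds. Its range is $R(f)$. A {\bf weak order} is a complete and transitive relation on $\Omega$. We write $f=f^\succsim$ if $f(p,m)$ is always the unique $\succsim$-greatest element of $\{x\in\Omega\mid p\cdot x\le m\}$, and we write $f=f^v$ if a function $v$ represents such a weak order. A CoD is a {\bf demand function} if $f=f^\succsim$ for some weak order. The {\bf expenditure function} of $x$ is $E^x(q)=\inf\{q\cdot y\mid y\succsim x\}$.

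For a continuous CoD $f$, {\bf Shephard's equation} is
\begin{equation}\label{pde}
\nabla E(q)=f(q,E(q)).
\end{equation}
A {\bf solution} is a positive $C^1$ function that satisfies (\ref{pde}). Its domain is $\R^n_{++}$ unless otherwise stated. It passes {\bf through} $(p,m)$ if $E(p)=m$. Along the segment from $p$ to $q$, equation (\ref{pde}) becomes
\begin{equation}\label{ode}
\dot c(t)=f((1-t)p+tq,c(t))\cdot(q-p),\quad c(0)=m.
\end{equation}

A {\bf modulus} is a continuous, concave, nondecreasing function $\omega$ on $\R_+$ that vanishes only at $0$. It is {\bf Osgood} if $\int_0^1dr/\omega(r)=\infty$. A CoD has {\bf income modulus} $\omega$ if, on each compact subset of $U$,
\[\|f(p,m)-f(p,m')\|\le L\omega(|m-m'|)\]
for some $L$. It is {\bf income-Osgood} if, on each compact set, this inequality holds for some Osgood modulus. The income-Lipschitzian case is $\omega(r)=r$.

The {\bf Slutsky matrix} $S_f$ has entries $s_{ij}=\partial f_i/\partial p_j+f_j\,\partial f_i/\partial m$. To define it without derivatives, we say that a continuous CoD satisfies (V) if there is $\theta\in[1,2)$ such that, for every compact interval $J\subset\R_{++}$, the {\bf $\theta$-variation}
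\[V_J(p)=\sup\Big\{\sum_k\|f(p,m_{k+1})-f(p,m_k)\|^\theta\ \Big|\ m_0<\dots<m_N\mbox{ in }J\Big\}\]
is locally integrable in $p$. Condition (V) holds with $\theta=1$ if $f\in W^{1,1}_{\rm loc}$. It holds with $\theta=1/\alpha$ if $f$ has income modulus $r^\alpha$ with $1/2<\alpha\le1$. Under (V), the formula
\[\langle s_{ij},\varphi\rangle=\int\Big[\int\varphi f_j\,df_i-\int f_i\frac{\partial\varphi}{\partial p_j}\,dm\Big]dp,\qquad\varphi\in C_c^\infty(U),\]
defines a distribution, where $df_i$ indicates a Riemann--Stieltjes integral in $m$ (see Section 7.1). We say that $f$ satisfies (S) if $s_{ij}=s_{ji}$ for all $i,j$, and (NSD) if $\sum_{i,j}\xi_i\xi_js_{ij}\le0$ for all $\xi\in\R^n$. For $f\in W^{1,1}_{\rm loc}$, these are the usual conditions almost everywhere.

\section{Preliminary Result: Calculation without a Lipschitz Condition}
Our first result does not require solutions to be unique.

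\hd{Proposition 1} A continuous CoD that satisfies Walras' law is a demand function if and only if (\ref{pde}) has a concave solution through every point of $U$.
\medskip

This answers the first open problem of Hosoya (2022), who asked for this equivalence for income-Lipschitzian functions.

We call $f$ {\bf determinate} if it is a continuous demand function that satisfies Walras' law and exactly one concave solution passes through each point. Every continuous income-Osgood demand function that satisfies Walras' law is determinate, because (\ref{ode}) then has a unique solution.

Suppose that $g=f^\succsim$ satisfies Walras' law, and let $E^\succsim_a$ be the expenditure function of $g(\bar p,a)$. Following the usual duality between expenditure and utility, define
\[v_\succsim(x)=\sup\{a>0\mid q\cdot x\ge E^\succsim_a(q)\mbox{ for all }q\gg0\},\qquad\sup\emptyset=0.\]
If $g$ is determinate, then $E_a^\succsim$ is the concave solution $E_a$ through $(\bar p,a)$, by Lemma 2 below. Hence $v_\succsim$ depends only on $g$, and we denote it by $v_g$.

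\hd{Proposition 2} Suppose that $f$ is determinate.
\begin{enumerate}[1.]
\item The function $v_f$ is upper semi-continuous, quasi-concave, and nondecreasing on $\Omega$, and $f=f^{v_f}$.
\item If $x=f(p,m)$, then $v_f(x)=E(\bar p)$, where $E$ is the concave solution through $(p,m)$. If $f$ is income-Osgood, this equals $c(1)$, where $c$ solves (\ref{ode}) with $q=\bar p$.
\item If $f=f^\succsim$ and the upper contour sets of $\succsim$ in $R(f)$ are relatively closed, then $v_f$ represents $\succsim$ on $R(f)$.
\end{enumerate}

Thus, for locally Lipschitz $f$, the function $v_f$ agrees on $R(f)$ with Hosoya's utility function $u_{f,\bar p}$. Moreover, claim 1 gives
\[v_f(x)=\inf_{\varepsilon>0}\sup\{v_f(y)\mid y\gg0,\ \|y-x\|<\varepsilon\}.\]
If $R(f)\supset\R^n_{++}$, then $v_f$ is therefore his extension $v_{f,\bar p}$. Hence $f=f^{v_{f,\bar p}}$ even if $R(f)$ is not open, which answers his third open problem.

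\section{Main Result: Limits and the Osgood Threshold}
We begin with limits of demand functions.

\hd{Theorem 1} Suppose that demand functions $f^k$ converge pointwise to a continuous function $f$. Then $f$ is a demand function, and the convergence is uniform on compact sets.
\medskip

Let $\rho$ be the metric of compact convergence,
\[\rho(f,g)=\sum_{\nu\ge1}2^{-\nu}\min\Big\{1,\sup_{[1/\nu,\nu]^{n+1}}\|f-g\|\Big\}.\]

\hd{Corollary 1} The space of continuous demand functions that satisfy Walras' law is complete under $\rho$, and its locally Lipschitz members are dense in it.

\hd{Example 1} The continuity of the limit cannot be dropped from Theorem 1. For $n=3$, the function $E^k(p)=p_3+(p_1^{-k}+p_2^{1-k}p_3^{-1})^{-1/k}$ is concave, nondecreasing, and homogeneous of degree one. By Proposition 1, $f^k=m\nabla E^k/E^k$ is a demand function. The sequence $(f^k)$ converges pointwise. Its limit chooses $(\frac12,\frac12,1)$ at $((1,1,1),2)$ and $(\frac23,\frac13,1)$ at $((1,1,2),3)$. Each bundle is affordable when the other is chosen, so the limit is not a demand function.
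\medskip

Next, we consider the utility functions.

\hd{Theorem 2} Suppose that demand functions $f^k=f^{\succsim_k}$ satisfy Walras' law and converge pointwise to a determinate $f$. If $x^k\to x$ in $\Omega$, then
\[\limsup_{k\to\infty}v_{\succsim_k}(x^k)\le v_f(x).\]
If also $x\gg0$, then
\[\liminf_{k\to\infty}v_{\succsim_k}(x^k)\ge\lim_{t\uparrow1}v_f(tx).\]
In particular, $v_{\succsim_k}\to v_f$ almost everywhere, and uniformly on every compact subset of $\R^n_{++}$ at whose points $v_f$ is continuous.
\medskip

Under the assumptions of Theorem 2 of Hosoya (2022), $v_f$ is continuous on $\R^n_{++}$ by his Lemma 4. Our theorem therefore contains his. It also applies to his Example 2, in which the range of demand collapses to a ray in the limit.

\hd{Example 2} The restriction $x\gg0$ is needed. Let $\bar p=(1,1)$, let $f$ be the demand function of $\sqrt{x_1}+x_2$, and let $f^k$ be that of $\sqrt{x_1}+x_2+k^{-1}\log(x_1x_2)$, with value $-\infty$ on the boundary. Then $f^k$ is smooth, has range $\R^2_{++}$, and converges to $f$. For $a>0$, the set $\{v_{f^k}\ge a\}$ is an upper contour set of this perturbed utility function and contains no boundary point. Hence $v_{f^k}(1,0)=0$. On the other hand, Example 1 of Hosoya (2022) shows that $v_f$ is continuous, $(1,0)\in R(f)$, and $v_f(1,0)=3/4$. Thus neither condition suggested in his second open problem ensures convergence.
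\medskip

We now turn to the Slutsky matrix.

\hd{Theorem 3} Suppose that $f$ is a continuous income-Osgood CoD that satisfies Walras' law. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $f$ is a demand function.
\item $f$ is determinate and $f=f^{v_f}$.
\item Through every $(p,m)$, equation (\ref{pde}) has a concave solution defined on some ball around $p$.
\end{enumerate}
If $f$ satisfies (V), then they are also equivalent to the following.
\begin{enumerate}
\item[(iv)] $f$ satisfies (S) and (NSD).
\end{enumerate}

Theorem 3 and Proposition 2 contain Proposition 1 and Corollary 1 of Hosoya (2022). The next theorem shows that Osgood's condition cannot be weakened.

\hd{Theorem 4} Let $\omega$ be a modulus that is not Osgood.
\begin{enumerate}[1.]
\item If $n\ge3$, then there is a CoD $f$ with income modulus $\omega$ that satisfies Walras' law and has the following properties. It is differentiable everywhere and belongs to $W^{1,r}_{\rm loc}$ for all $r<\infty$. Near each point it coincides with a continuous demand function, and $S_f$ is symmetric and negative semi-definite at every point. However, $f$ is not a demand function.
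\item If $n\ge2$, then there are $C^1$ demand functions $f^k$ that satisfy Walras' law and converge under $\rho$ to a demand function with income modulus $\omega$, such that $v_{f^k}(x)$ fails to converge for every $x$ in some nonempty open set.
\end{enumerate}

\hd{Corollary 2} Let $n\ge3$, and consider the continuous CoDs in $W^{1,1}_{\rm loc}$ that satisfy Walras' law and have income modulus $\omega$. In this class, the Slutsky conditions almost everywhere characterize demand functions if and only if $\omega$ is Osgood.
\medskip

This is immediate from Theorems 3 and 4.

\section{Discussion}
\subsection{Comparison with Related Literature}
The calculation of utility through (\ref{pde}) goes back to Hurwicz and Uzawa (1971), who assumed differentiability and a bound on income effects. Hosoya (2017, 2021, 2022) weakened these assumptions and reached the locally Lipschitz case. Theorem 4 shows that some restriction on income effects is indispensable even for everywhere differentiable functions.

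Concave solutions of (\ref{pde}) were already used as a substitute for the Slutsky conditions in Hosoya (2016), in an income-Lipschitzian setting. That continuous expenditure-minimizing demand solves (\ref{pde}) is Lemma 1 of Hosoya (2020). The new part of Proposition 1 is sufficiency without uniqueness. Mas-Colell (1977) showed that a continuous demand function need not determine the preference, so Theorem 2 must impose some condition on the limit.

Hosoya (2022) regarded the strong axiom of revealed preference as unsuitable for limit arguments, because strict inequalities are lost in the limit. We avoid this difficulty by perturbing the violation: any cycle of a continuous CoD can be extended to a cycle in which all inequalities are strict. The perturbation is a form of the device of Minty (1962) for monotone operators.

The sufficiency of (S) is a theorem of Frobenius type. Rampazzo and Sussmann (2007) treated commuting Lipschitz vector fields. Luzzatto et al. (2016) gave conditions in terms of smooth approximations. Yao (2022) proved the Frobenius theorem for log-Lipschitz subbundles and asked about the Osgood case in his Problems 3.3.12 and 3.3.13. Our proof settles that case for the systems (\ref{pde}) considered here. We make no claim for general subbundles. Like Yao, we mollify the system. However, the resulting Gronwall factor $\exp(CT\omega(\varepsilon)/\varepsilon)$ is too large beyond the log-Lipschitz class. We therefore mollify only on very small squares of prices, at suitably selected scales, and then double the squares using Osgood's estimate.

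Sobolev vector fields whose flows have bounded compression are studied by Colombo and Tione (2022) and by Bianchini and Talamini (2026), whose proof also iterates over scales. In our problem, the divergence of the relevant field is $\partial f_i/\partial m$, so bounded divergence corresponds to the income-Lipschitzian case.

We borrow three further techniques. Lemma 1 follows Young (1936). Step 2 in the proof of Theorem 3 uses level sets as in the kinetic formulation of Lions et al. (1994). Step 4 is the argument of Dafermos (2006) for continuous solutions of balance laws. For differentiable functions, the link between (NSD) and revealed preference is due to Kihlstrom et al. (1976).

\subsection{Several Open Problems}
First, statement (iv) of Theorem 3 is treated only under (V). This is automatic for Sobolev functions and for moduli bounded by $Cr^\alpha$ with $\alpha>1/2$. There are irregular Osgood moduli that admit no such bound, and for them we have no Slutsky characterization without (V).

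Second, Theorem 4 is sharp for classes defined by a modulus. We have not characterized the individual demand functions at which the calculation of utility is continuous. We also do not address Hosoya's fourth problem, on the continuity of utility at the boundary.

\section{Conclusion}
The Lipschitz condition plays two different roles in earlier work. For the closedness of the set of demand functions, it can be replaced by continuity. For local tests of rationality and for the stable calculation of utility, it can be replaced by Osgood's condition in income, and by no weaker modulus.

\section{Proofs}
\subsection{Mathematical Preliminaries}
The letter $C$ denotes constants that may change from line to line.

A {\bf cycle} of a CoD $f$ is a finite sequence $(p^i,m^i)$, indexed modulo $\ell$, such that the bundles $x^i=f(p^i,m^i)$ are not all equal and $p^i\cdot x^{i+1}\le m^i$ for all $i$. If $x^i=x^{i+1}$, then we can delete the $i$-th term. Thus we may assume that consecutive bundles differ.

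\hd{Fact 1} (Richter 1966) A CoD is a demand function if and only if it has no cycle.

\hd{Fact 2} For a continuous income-Osgood CoD, (\ref{ode}) has a unique solution on $[0,1]$, and it depends continuously on $(p,q,m)$.
\medskip

Local existence, uniqueness, and continuous dependence are the theorems of Peano and Osgood and their standard consequence (Hartman 1964, Chapters II, III, V). The budget inequality gives $0\le f_i(r,c)\le c/r_i$. Hence $|\dot c|\le Cc$ on the segment, and the solution extends to $[0,1]$.

\hd{Lemma 1} Let $1\le\theta<2$. Suppose that continuous functions $g,h$ on $[a,b]$ have oscillation at most $\eta$ and $\theta$-variation at most $V$. For every partition $(t_k)$ of $[a,b]$,
\[\Big|\sum_k(g(t_k)-g(a))(h(t_{k+1})-h(t_k))\Big|\le C_\theta\,\eta^{2-\theta}V.\]

\hd{Proof} Removing an interior point $t_k$ changes the sum by the product of $g(t_k)-g(t_{k-1})$ and $h(t_{k+1})-h(t_k)$, up to sign. If there are $j$ interior points, then for one of them both factors are at most $(2V/j)^{1/\theta}$ in absolute value. Removing all interior points in this way bounds the sum by
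\[\int_0^\infty\min\{\eta^2,(2V/t)^{2/\theta}\}\,dt=\frac{4}{2-\theta}\,\eta^{2-\theta}V.\tag*{$\blacksquare$}\]

The $\theta$-variation is superadditive over adjacent intervals. Applying Lemma 1 on each cell of a partition shows that the Riemann sums converge to $\int g\,dh$. The error is at most $C\eta^{2-\theta}V$, where $\eta$ is now the largest oscillation on a cell. The $\theta$-variation of $\varphi f_j$ in $m$ is at most $C(1+V_J(p))$, where $C$ depends on the support and $C^1$ norm of $\varphi$. Hence $s_{ij}$ is a distribution under (V).

Because $\theta<2$, sums of squared increments tend to zero, and so $\int\varphi g\,dg=-\frac12\int\varphi'g^2\,dm$. Therefore (NSD) says that, for every $\xi$, the function $g=\xi\cdot f$ satisfies
\begin{equation}\label{nsd}
\xi\cdot\nabla_pg+\partial_m(g^2/2)\le0
\end{equation}
in the sense of distributions.

\hd{Lemma 2} Suppose that $f^k=f^{\succsim_k}$ satisfy Walras' law and converge pointwise to a continuous $f$. Let $E^k$ be the $\succsim_k$-expenditure function of $x^k=f^k(p,m)$. Every subsequence of $(E^k)$ has a further subsequence that converges locally uniformly to a concave solution of (\ref{pde}) through $(p,m)$. In particular, if $f=f^\succsim$ is continuous and satisfies Walras' law, then $E^{f(p,m)}$ is such a solution.

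\hd{Proof} If $y\succsim_kx^k$, then $p\cdot y\ge m$. Also, $p\cdot x^k=m$. Hence
\begin{equation}\label{bounds}
m\min_i(q_i/p_i)\le E^k(q)\le m\max_i(q_i/p_i).
\end{equation}
The functions $E^k$ are concave, so a subsequence converges locally uniformly to a positive concave $E$ with $E(p)=m$.

Let $w>E(q)$. For large $k$ in this subsequence, some $y\succsim_kx^k$ is affordable at $(q,w)$. Thus $f^k(q,w)\succsim_kx^k$, and $r\cdot f^k(q,w)\ge E^k(r)$ for all $r\gg0$. Letting $k\to\infty$ and then $w\downarrow E(q)$, we obtain $r\cdot f(q,E(q))\ge E(r)$. Equality holds at $r=q$ by Walras' law. Thus $q\mapsto f(q,E(q))$ is a continuous selection of supergradients of $E$, and it is therefore the gradient. The last claim follows by taking a constant sequence.\fin

\subsection{Proof of Proposition 1}
Necessity follows from Lemma 2. Suppose that a concave solution passes through every point.

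We first show that, for every concave solution $E$,
\begin{equation}\label{star}
w\ge E(q)\ \Longrightarrow\ r\cdot f(q,w)\ge E(r)\ \mbox{ for all }r\gg0.
\end{equation}
Let $F$ be a concave solution through $(q,w)$, and let $y=f(q,w)$. Concavity and Walras' law give $F(r)\le r\cdot y$ for all $r$. Thus we may assume that $E(r)>F(r)$. Then $E(s)=F(s)$ at some point $s$ of the segment from $q$ to $r$, and (\ref{pde}) gives $\nabla E(s)=\nabla F(s)$. By concavity along this segment,
\[E(r)\le F(s)+\nabla F(s)\cdot(r-s)\le s\cdot y+y\cdot(r-s)=r\cdot y.\]
This proves (\ref{star}).

Now let $E(p)=m$, $y=f(q,w)\ne f(p,m)$, and $p\cdot y\le m$. Then $E(q)>w$. Otherwise, (\ref{star}) would make $y$ a supergradient of $E$ at $p$, and so $y=f(p,m)$.

The minimum of two concave solutions is a concave solution, because their gradients agree wherever their values agree. Suppose that there is a cycle whose consecutive bundles differ, and choose a concave solution $F_i$ through each $(p^i,m^i)$. Put $E_i=\min\{F_1,\dots,F_i\}$. If $E_i(p^i)=m^i$, then the previous paragraph gives $E_i(p^{i+1})>m^{i+1}$. For $i<\ell$, this implies $E_{i+1}(p^{i+1})=m^{i+1}$. By induction, $E_\ell(p^1)>m^1=F_1(p^1)$, which is impossible. Fact 1 completes the proof.\fin

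\subsection{Proof of Proposition 2}
Distinct concave solutions never meet, so they are strictly ordered. Hence $a\mapsto E_a(q)$ is strictly increasing. It is onto $\R_{++}$, and thus continuous. Consequently, for $a>0$,
\[\{v_f\ge a\}=\{x\in\Omega\mid q\cdot x\ge E_a(q)\mbox{ for all }q\gg0\}.\]
Together with $v_f(x)\le\bar p\cdot x$, this shows that $v_f$ is finite, upper semi-continuous, quasi-concave, and nondecreasing.

Let $x=f(p,m)$ and $E_a(p)=m$. Then $q\cdot x\ge E_a(q)$ for all $q$, with equality at $p$. Hence $v_f(x)=a$, which proves claim 2. If $p\cdot y\le m$ and $v_f(y)\ge a$, then $y$ is a supergradient of $E_a$ at $p$, and so $y=x$. This proves claim 1.

For claim 3, Lemma 2 gives $E^x=E_{v_f(x)}$ for $x\in R(f)$. Let $x,y\in R(f)$. If $x\succsim y$, then $E^x\ge E^y$, and so $v_f(x)\ge v_f(y)$. Conversely, suppose that $v_f(x)\ge v_f(y)$ and $x=f(p,m)$. Then $E^y(p)\le m$, so $f(p,m+\varepsilon)\succsim y$ for all $\varepsilon>0$. Letting $\varepsilon\to0$ gives $x\succsim y$.\fin

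\subsection{Proof of Theorem 1}
Clearly $f$ is a CoD. Suppose that $x=f(p,m)$, $y\in\Omega$, $y\ne x$, and $p\cdot y\le m$. We claim that some $(q,w)\in U$ satisfies
\begin{equation}\label{insert}
q\cdot y<w,\qquad p\cdot f(q,w)<m,\qquad f(q,w)\ne y.
\end{equation}
For small $t>0$, put
\[q=p+t(x-y),\qquad w=m+t(x-y)\cdot y+t^2,\qquad z=f(q,w).\]
Then $q\cdot y<w$, and $z\to x$ as $t\to0$. The budget inequality gives
\[p\cdot z\le w-t(x-y)\cdot z=m-t(x-y)\cdot(z-y)+t^2.\]
Because $(x-y)\cdot(z-y)\to\|x-y\|^2>0$, the claim follows.

Suppose that $f$ has a cycle whose consecutive bundles differ. Between each pair of consecutive terms, insert a point given by (\ref{insert}). We obtain a cycle in which all inequalities are strict. It involves finitely many points of $U$, so it is also a cycle of $f^k$ for large $k$. This contradicts Fact 1, and hence $f$ is a demand function.

Suppose that the convergence is not uniform on some compact set. The budget inequality bounds $f^k$ on this set. Thus, along a subsequence, there are $(p^k,m^k)\to(p,m)$ such that $f^k(p^k,m^k)\to y\ne f(p,m)$. We have $p\cdot y\le m$. Choose $(q,w)$ as in (\ref{insert}). For large $k$, the points $(p^k,m^k)$ and $(q,w)$ form a cycle of $f^k$, which is again a contradiction.\fin

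\subsection{Proof of Corollary 1}
Completeness follows from Theorem 1. For density, let $f=f^\succsim$ belong to the space, and fix a compact set $D\subset U$ and a small $\eta>0$. Expenditure functions of one weak order are pointwise ordered. By Lemma 2 and compactness, there are concave solutions $E_1\le\dots\le E_N$ such that, for every $(p,m)\in D$, each of the intervals $(m-\eta,m)$ and $(m,m+\eta)$ contains some $E_k(p)$. Define
\[F_k(q)=(1+k\sigma)\int E_k(y_1q_1,\dots,y_nq_n)\kappa(y)\,dy,\]
where $\sigma>0$ is small and $\kappa$ is a smooth probability density supported near $\one$. The functions $F_k$ are smooth, concave, nondecreasing, homogeneous of degree one, and strictly ordered. They can be made arbitrarily close to $E_k$ in the local $C^1$ topology, and then they have the same interval property.

Define $F_t$ by linear interpolation for $t\in[1,N]$, by $tF_1$ for $0<t<1$, and by $(t/N)F_N$ for $t>N$. The formula $g(p,F_t(p))=\nabla F_t(p)$ defines a locally Lipschitz CoD that satisfies Walras' law. It is a demand function by Proposition 1. On $D$, $g(p,m)$ is a convex combination of two gradients $\nabla F_k(p)$ with $|F_k(p)-m|<\eta$. These are close to $f(p,E_k(p))$, and hence to $f(p,m)$ by uniform continuity.\fin

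\subsection{Proof of Theorem 2}
Write $E^k_a=E^{\succsim_k}_a$. This function is nondecreasing in $a$ and $q$, and homogeneous of degree one in $q$. By Lemma 2 and determinacy, $E^k_a\to E_a$ locally uniformly for each $a$.

If $a>v_f(x)$, then $q\cdot x<E_a(q)$ for some $q$. For large $k$, we have $q\cdot x^k<E^k_a(q)$, and so $v_{\succsim_k}(x^k)\le a$. This proves the first inequality.

Next, let $x\gg0$, $0<t<1$, and $0<a<v_f(tx)$. Choose $\delta>0$ with $\delta\one\cdot x<(1-t)\min_ix_i$. Uniformly in $q\gg0$ with $\one\cdot q=1$,
\begin{align*}
E^k_a(q)&\le E^k_a(q+\delta\one)\le t(q+\delta\one)\cdot x+o(1)\\
&\le q\cdot x^k-(1-t)\min_ix_i+\delta\one\cdot x+o(1).
\end{align*}
Hence $v_{\succsim_k}(x^k)\ge a$ for large $k$, which proves the second inequality.

On each ray, the monotone function $v_f$ has at most countably many jumps. This gives convergence almost everywhere. At a positive continuity point $x$, we have $v_{\succsim_k}(x^k)\to v_f(x)$ whenever $x^k\to x$. This gives the uniform convergence.\fin

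\subsection{Proof of Theorem 3}
We divide the proof into seven steps. From Step 2 on, we assume (V).

\hd{Step 1} Statements (i), (ii), and (iii) are equivalent.

\hd{Proof} Propositions 1 and 2 and Fact 2 show that (i) implies (ii), and (ii) clearly implies (iii). Assume (iii), fix $(p,m)$, and define $E(q)=c(1)$ by (\ref{ode}). By Fact 2, two solutions defined on balls that agree at one point agree on the intersection of the balls.

Fix $q$. By (iii), Fact 2, and compactness, there are $0=t_0<\dots<t_N=1$ and concave solutions $F_j$ on open balls $B_j$ with the following property. For $t\in[t_{j-1},t_j]$, the point $(1-t)p+tq$ lies in $B_j$, and $F_j$ takes the value $c(t)$ there. Thus $F_j=F_{j+1}$ on $B_j\cap B_{j+1}$. If $q'$ is near $q$, then the corresponding pieces of the segment from $p$ to $q'$ lie in the same balls. The functions $F_j$ then combine to solve (\ref{ode}) on this segment, so $E(q')=F_N(q')$. Hence $E$ is locally, and thus globally, a concave solution. Proposition 1 gives (i).\fin

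\hd{Step 2} Statement (ii) implies (NSD).

\hd{Proof} Let $g=\xi\cdot f$, $v\in\R$, $h>0$, and $(q,w)=(p+h\xi,m+hv)\in U$. If $g(p,m)\le v<g(q,w)$, then Walras' law gives $q\cdot f(p,m)\le w$ and $p\cdot f(q,w)<m$. This is a cycle, which is impossible. Hence the indicator function of $\{g>v\}$ is nonincreasing in the direction $(\xi,v)$. For every test function $\varphi\ge0$, it follows that
\[\int_{\{g>v\}}(\xi\cdot\nabla_p\varphi+v\,\partial_m\varphi)\,dp\,dm\ge0.\]
Integrating over $v\in[-M,M]$, where $M>|g|$ on the support of $\varphi$, we obtain (\ref{nsd}).\fin

\hd{Step 3} Statement (ii) implies (S).

\hd{Proof} Let $\psi\in C_c^\infty(\R_{++})$ and $\Psi'=\psi$. For $C^1$ functions $E,F$ of $p$, put $b=\frac12(\Psi(F)-\Psi(E))\nabla(E+F)$. Then
\[\partial_ib_j-\partial_jb_i=\tfrac12(\psi(E)+\psi(F))(\partial_iF\,\partial_jE-\partial_jF\,\partial_iE)\]
in the sense of distributions. This is a direct calculation for smooth functions, and it extends by $C^1$ approximation.

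Restrict $p$ to a ball with compact closure in $\R^n_{++}$. By (\ref{bounds}), we can choose $a_0<\dots<a_N$ such that the points $m_k=E_{a_k}(p)$ partition an interval containing the support of $\psi$, for every such $p$. Since $E_a(p)$ is jointly continuous, the mesh can be made uniformly small. Sum the identity over the pairs $(E,F)=(E_{a_k},E_{a_{k+1}})$. Writing $x^k=f(p,m_k)$, the last factor is
\[x^k_j(x^{k+1}_i-x^k_i)-x^k_i(x^{k+1}_j-x^k_j).\]
Replacing the first factor by $\psi(m_k)$ changes the sum by at most $C\max_k\|x^{k+1}-x^k\|$. As the mesh tends to zero, the sum of the fields $b$ converges uniformly to $\int\psi f\,dm$. The sum on the right converges in $L^1$ by Lemma 1 and (V). Hence
\[\partial_i\int\psi f_j\,dm-\partial_j\int\psi f_i\,dm=\int\psi\,(f_j\,df_i-f_i\,df_j).\]
Thus $s_{ij}$ and $s_{ji}$ agree on product test functions, and therefore on all test functions.\fin

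\hd{Step 4} Under (NSD), every solution $c$ of (\ref{ode}) is concave.

\hd{Proof} Put $\xi=q-p$ and $g(t,w)=\xi\cdot f(p+t\xi,w)$, so that $\dot c=g(t,c)$. Fix $h>0$. Mollify (\ref{nsd}) in all variables, integrate it over the region $t_1\le t\le t_2$, $c(t)\le w\le c(t)+h$, and pass to the limit. With $g_0=g(t,c(t))$ and $g_1=g(t,c(t)+h)$, we obtain
\begin{align*}
\Big[\int_{c(t)}^{c(t)+h}g(t,w)\,dw\Big]_{t_1}^{t_2}&\le\int_{t_1}^{t_2}\Big(g_0(g_1-g_0)-\tfrac12(g_1^2-g_0^2)\Big)dt\\
&=-\tfrac12\int_{t_1}^{t_2}(g_1-g_0)^2\,dt\le0.
\end{align*}
Dividing by $h$ and letting $h\to0$ gives $\dot c(t_2)\le\dot c(t_1)$.\fin

We now assume (S). Define the flow $\Theta_i^t(p,m)=(p+te_i,c(t))$, where $\dot c=f_i(p+te_i,c)$ and $c(0)=m$. By Fact 2, it is defined for $t>-p_i$ and is continuous. We show that these flows commute.

Fix $i\ne j$ and $T_1>0$. Fix a point $(p^0,m^0)$ such that $p^0$ is a Lebesgue point of
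\[W_\nu(p)=\int_0^{T_1}\!\!\int_0^{T_1}V_{[1/\nu,\nu]}(p+t_1e_i+t_2e_j)\,dt_1dt_2\]
for every integer $\nu\ge2$. By (V), almost every $p^0$ has this property. Let $Q=\{p^0+t_1e_i+t_2e_j\mid0\le t_1,t_2\le T_1\}$. Let $K$ be the set of points with prices in $Q$ that can be reached from $(p^0,m^0)$ by finitely many forward moves along $\Theta_i$ and $\Theta_j$. Define
\[\delta(T)=\sup\|\Theta_i^T\Theta_j^T(p,m)-\Theta_j^T\Theta_i^T(p,m)\|,\]
where the supremum is over $(p,m)\in K$ with $p+Te_i+Te_j\in Q$.

Because $0\le\dot c\le Cc$, the incomes in $K$ lie in a compact subinterval of $\R_{++}$. Choose a compact interval $J\subset\R_{++}$ that contains it in its interior, and choose $\nu$ with $J\subset(1/\nu,\nu)$. Absorbing the constant $L$, let $\omega$ be an Osgood modulus for $f$ in income on a neighborhood of $Q\times[1/\nu,\nu]$. For a constant $N\ge1$ to be chosen, define
\[\lambda(s)=s+e^{Ns}\omega(e^{-Ns}),\qquad G(s)=\int_1^s\frac{d\sigma}{\lambda(\sigma)}\qquad(s\ge1).\]
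Because $\omega(r)/r$ is nonincreasing, $\lambda$ is increasing and $\lambda(s)\ge e^s\omega(e^{-s})$.

We have $G(s)\to\infty$. Indeed, if $\lambda(s)\le2s$ for arbitrarily large $s$, then $G(s)-G(s/2)\ge1/4$ for these $s$. Otherwise, $\lambda(s)\le2e^{Ns}\omega(e^{-Ns})$ for all large $s$, and Osgood's condition applies.

\hd{Step 5} We can choose $N$ so that $\delta(T)\le e^{-s}$ whenever $s$ is sufficiently large, $\lambda(s)\le s^2$, and $T\le2/s$.

\hd{Proof} Constants in this step do not depend on $N$ or $s$. Put $\varepsilon=e^{-Ns}$, so that $\omega(\varepsilon)\le s^2\varepsilon$. Let $\kappa$ be a smooth probability density supported in $[-1,1]$, and put $\kappa_\varepsilon(r)=\kappa(r/\varepsilon)/\varepsilon$. Let $\bar f$ be the convolution of $f$ with $\kappa_\varepsilon$ in income. Let $g=\chi_\eta*\bar f$, where $\chi_\eta$ is a mollifier in prices. For sufficiently small $\eta$, we have on $Q\times J$
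\[\|g-f\|\le2\omega(\varepsilon),\qquad\|\partial_mg\|\le C\omega(\varepsilon)/\varepsilon\le Cs^2.\]

We first estimate
\[R=\partial_ig_j-\partial_jg_i+g_i\partial_mg_j-g_j\partial_mg_i.\]
Testing (S) with the product of the two mollifiers gives
\[\partial_ig_j-\partial_jg_i+\chi_\eta*(\bar f_i\partial_m\bar f_j-\bar f_j\partial_m\bar f_i)+\chi_\eta*(B_{ij}-B_{ji})=0,\]
where
\[B_{ij}(p,m)=\int\kappa_\varepsilon(m-w)\big(f_i(p,w)-\bar f_i(p,m)\big)\,df_j(p,w).\]
Let $I=[m-\varepsilon,m+\varepsilon]$. The oscillation of $f(p,\cdot)$ on $I$ is at most $\min\{2\omega(\varepsilon),V_I(p)^{1/\theta}\}$. Thus $\varepsilon$ times the integrand has oscillation at most $C\omega(\varepsilon)$ and $\theta$-variation at most $CV_I(p)$. It also vanishes at the left endpoint. Lemma 1 gives
\[|B_{ij}(p,m)|\le C\varepsilon^{-1}\omega(\varepsilon)^{2-\theta}V_I(p).\]
By superadditivity, $\int_JV_I(p)\,dm\le2\varepsilon V_{[1/\nu,\nu]}(p)$. Since $\bar f$ and $\partial_m\bar f$ are continuous, $R+\chi_\eta*(B_{ij}-B_{ji})\to0$ uniformly on $Q\times J$ as $\eta\to0$. Also, $(\chi_\eta*W_\nu)(p^0)\to W_\nu(p^0)<\infty$. We can therefore fix $\eta$ so that
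\begin{equation}\label{curv}
\int_{Q\times J}|R|\le Ch^2,\qquad\mbox{where }h=\omega(\varepsilon)^{1-\theta/2}.
\end{equation}
Here $Q$ carries two-dimensional Lebesgue measure.

Let $(p,m)$ be a point in the definition of $\delta(T)$, and put $\Lambda=T\sup_{Q\times J}\|\partial_mg\|\le Cs$. We follow the flows of $g$ from $(p,m')$, where $m'\in[m,m+h]$. For large $s$, both $T$ and $h$ are small, so all these trajectories remain in $Q\times J$.

Let $Y(t_1,t_2)$ be the income reached by moving $t_1$ along $e_i$ and then $t_2$ along $e_j$. Put $Z=\partial_{t_1}Y-g_i$, where $g$ and $R$ are evaluated at $(p+t_1e_i+t_2e_j,Y)$. Differentiation gives
\[Z(t_1,0)=0,\qquad\partial_{t_2}Z=(\partial_mg_j)Z+R.\]
Hence $|Z(t_1,T)|\le e^\Lambda\int_0^T|R|\,dt_2$. The function $t_1\mapsto Y(t_1,T)$ solves the equation of the $i$-th flow with error $Z$. Let $D(m')$ be the difference between the final incomes for the two orders of moving around the square. Gronwall's inequality gives
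\[|D(m')|\le e^{2\Lambda}\int_0^T\!\!\int_0^T|R|\,dt_1dt_2.\]
Since $\partial Y/\partial m'\ge e^{-2\Lambda}$, a change of variables and (\ref{curv}) yield
\[\int_m^{m+h}|D(m')|\,dm'\le Ce^{4\Lambda}h^2.\]
The function $D$ has Lipschitz constant at most $2e^{2\Lambda}$. Hence $|D(m)|\le Ce^{4\Lambda}h$.

By Gronwall's inequality again, replacing $g$ by $f$ changes each final income by at most $Ce^{2\Lambda}\omega(\varepsilon)$. Therefore
\[\delta(T)\le Ce^{Cs}\big(s^2e^{-Ns}\big)^{1-\theta/2}.\]
Choosing $N$ large proves the claim.\fin

\hd{Step 6} $\delta(T_1)=0$.

\hd{Proof} Consider two trajectories in $K$ over the same price path. If their incomes differ by $e^{-\sigma}$ with $\sigma\ge1$, then $|\dot\sigma|\le\lambda(\sigma)$. Thus a difference of at most $e^{-s}$ becomes, after a path of length at most $t\le G(s)$, a difference of at most $e^{-s'}$, where $G(s')=G(s)-t$.

The two routes around a square of side $2T$ are related by four interchanges of moves of length $T$:
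\[iijj\to ijij\to jiij\to jiji\to jjii.\]
Each interchange changes the income by at most $\delta(T)$ and is followed by a path of length at most $2T$. Therefore
\begin{equation}\label{double}
\delta(T)\le e^{-s},\quad G(s')=G(s)-2T\ge0\ \Longrightarrow\ \delta(2T)\le4e^{-s'}.
\end{equation}

The function $H(s)=G(s)+6/s$ tends to infinity. Hence there are arbitrarily large $s_0$ such that $H(s)\le H(s_0)$ on $[1,s_0]$. At such a point $H'(s_0)\ge0$, and so $\lambda(s_0)\le s_0^2$. Take a large such $s_0$ with $G(s_0)\ge6T_1$, and choose $T_0=2^{-k}T_1\in[1/s_0,2/s_0)$. For $T\in[T_0,T_1]$, define $s(T)$ by
\[G(s(T))=G(s_0)-6(T-T_0).\]
The inequality $H(s(T))\le H(s_0)$ gives
\begin{equation}\label{scale}
1/s(T)\le1/s_0+T-T_0\le T.
\end{equation}

We show that $\delta(T)\le e^{-s(T)}$ for $T=T_0,2T_0,\dots,T_1$. The first case is Step 5. Suppose that it holds for $T<T_1$. By (\ref{double}), $\delta(2T)\le4e^{-s'}$, where $G(s')=G(s(2T))+4T$. By the monotonicity of $\lambda$ and (\ref{scale}),
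\[s'-s(2T)\ge4T\lambda(s(2T))\ge4T\,s(2T)\ge2>\log4.\]
This completes the induction. Finally, $G(s(T_1))\ge G(s_0)-6T_1\to\infty$ as $s_0\to\infty$, so $\delta(T_1)=0$.\fin

\hd{Step 7} Statement (iv) implies (iii).

\hd{Proof} By Step 6, $\Theta_i^T$ and $\Theta_j^T$ commute at almost every point, for each $T>0$. By continuity, they commute everywhere. Iteration shows that $\Theta_i^t$ and $\Theta_j^{t'}$ commute when $t,t'>0$ have a rational ratio. Continuity extends this to all $t,t'\ge0$.

Given $(p,m)$, put $r=p/2$. For $q-r\gg0$, define $E$ by
\[(q,E(q))=\Theta_1^{q_1-r_1}\cdots\Theta_n^{q_n-r_n}(r,w),\]
where $w$ is chosen, by following the flows backward, so that $E(p)=m$. The function $E$ is continuous. Any of the flows can be applied last, so $\partial_iE=f_i(q,E)$ for every $i$. Thus $E$ solves (\ref{pde}) near $p$, and it is concave by Step 4.\fin

Steps 1, 2, 3, and 7 prove the theorem.\fin

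\subsection{Proof of Theorem 4}
Both examples are compactly supported perturbations of Cobb--Douglas demand in normalized prices and income.

\hd{Step 1} We construct a profile $\Phi$ from $\omega$.

Let $\omega_*(r)=r\log^2r$ on $[0,e^{-2}]$, extended as a constant beyond $e^{-2}$. The modulus $\omega_1=\min\{\omega,\omega_*\}$ is not Osgood, because $1/\omega_1\le1/\omega+1/\omega_*$. Average $\omega_1(tr)$ against a smooth probability density in $t\in[1/2,1]$. This gives a modulus $\omega_0$ that is smooth on $\R_{++}$ and satisfies $\omega_1/2\le\omega_0\le\omega_1$. Define $\Phi(t)=0$ for $t\le0$, and
\[\int_0^{\Phi(t)}\frac{dr}{\omega_0(r)}=t\quad\mbox{for }t>0.\]
Then $\Phi'=\omega_0(\Phi)$. For $t>0$, concavity gives $0\le\Phi''\le(\Phi')^2/\Phi$, and the last expression tends to zero as $t\downarrow0$. Hence $\Phi\in C^2(\R)$ and $\Phi''(0)=0$.

\hd{Step 2} We construct a family of CoDs.

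Use the coordinates
\[z=(p_1/p_n,\dots,p_{n-1}/p_n),\quad\gamma(z)=(z_1\cdots z_{n-1})^{1/n},\quad u=\frac{m}{p_n\gamma(z)}.\]
The Hessian of $\gamma$ is negative definite. Fix $a,b\in C_c^\infty(\R)$ such that $a$ is supported in $[-2,2]$ and $a(t)=t$ on $[-1,1]$, while $b\ge0$ is supported in $[-1,1]$ and $b(0)>0$.

Let $d$ be a smooth function on $\R^{n-1}_{++}$ such that $\{d\ge0\}$ is compact, and let $\tau$ be a smooth compactly supported vector field. For $0\le\sigma\le\varepsilon$, put
\[\phi=\varepsilon\Phi(d)+\sigma,\qquad\psi=(u-1)/\phi,\qquad\zeta(z,u)=a(\psi)\nabla\phi+\phi\,b(\psi)\tau,\]
with $\zeta=0$ where $\phi=0$. Define
\[f_i=u\,\partial_i\gamma+\gamma\zeta_i\quad(i<n),\]
and define $f_n$ by Walras' law. Step 1 gives, uniformly in $\sigma$,
\begin{equation}\label{small}
\phi+\|\nabla\phi\|+\|D^2\phi\|+\|\nabla\phi\|^2/\phi\le C\varepsilon\quad\mbox{where }\phi>0.
\end{equation}
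The left side tends to zero as $z$ approaches a zero of $\phi$. Thus $\zeta$ is continuous, has size $O(\varepsilon)$, and is supported in a fixed compact set when $\varepsilon$ is small. For $\zeta=0$, we have $f_i=m/(np_i)$ for all $i$. Hence $f$ is a continuous CoD for small $\varepsilon$.

Solutions of (\ref{pde}) are homogeneous of degree one by Walras' law. They are exactly the functions $E(p)=p_n\gamma(z)Y(z)$ with $Y>0$ and
\begin{equation}\label{red}
\nabla Y=\zeta(z,Y).
\end{equation}

\hd{Step 3} Suppose that $\tau=\nabla\vartheta$ with $\vartheta\in C_c^\infty$. For all sufficiently small $\varepsilon$ and all $\sigma\in[0,\varepsilon]$, a concave $C^2$ solution of (\ref{pde}) passes through every point. In particular, $f$ is a demand function.

\hd{Proof} Fix $(z_0,u_0)$. If $|u_0-1|\le\phi(z_0)$, then a $C^2$ solution of (\ref{red}) through this point is
\begin{equation}\label{inner}
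Y=1+\phi\,\Psi(\vartheta),
\end{equation}
where $\Psi'=b(\Psi)$ and $\Psi(\vartheta(z_0))\in[-1,1]$ is chosen suitably.

If $|u_0-1|>\phi(z_0)$, take $Y=1+H(\phi)$, where $H'(y)=a(H(y)/y)$ for $y>0$ and $H(\phi(z_0))=u_0-1$. When $\phi(z_0)=0$, we take $H=u_0-1$ near $y=0$. The function $H$ is Lipschitz and extends to $y=0$. For $y>0$, it cannot meet the solutions $\pm y$. Hence $b(\psi)=0$ along $Y$, and $Y$ solves (\ref{red}). Where $\phi>0$,
\[D^2Y=a(\psi)D^2\phi+a'(\psi)(a(\psi)-\psi)\nabla\phi\nabla\phi^T/\phi.\]
This tends to zero at the zeros of $\phi$. At those points the first and second derivatives of $Y$ vanish, so $Y$ is $C^2$.

In both cases, (\ref{small}) gives $|Y-u_0|+\|\nabla Y\|+\|D^2Y\|\le C\varepsilon$, and $Y$ is locally constant outside a fixed compact set. If $u_0<1/2$, then $Y$ is constant. If $u_0\ge1/2$, then $Y\ge1/4$ and $D^2(\gamma Y)=YD^2\gamma+O(\varepsilon)$ on this compact set. Thus $\gamma Y$ is positive and concave for small $\varepsilon$, and so is its homogeneous extension $E$. Proposition 1 applies.\fin

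\hd{Step 4} If $\sigma=0$, then $f$ has income modulus $\omega$, is differentiable everywhere, and belongs to $W^{1,r}_{\rm loc}$ for all $r<\infty$.

\hd{Proof} Fix $\varepsilon\le1/2$, and write $\Phi$ for $\Phi(d(z))$. Where $d>0$, the field $\zeta$ is smooth and
\[\|\zeta\|\le C\omega_0(\Phi),\qquad\|\partial_u\zeta\|\le C\omega_0(\Phi)/\Phi,\qquad\|D_z\zeta\|\le C.\]
Use the first bound if $|u-u'|\ge\Phi$, and the second otherwise. We obtain
\[\|\zeta(z,u)-\zeta(z,u')\|\le C\omega_0(|u-u'|),\]
so $f$ has income modulus $\omega$.

If $d(z)\le0$, then $\|\zeta(z',u')\|\le C\Phi'(d(z'))=o(\|z'-z\|)$. Thus $\zeta$ is differentiable with derivative zero at these points. Finally, $D\zeta=0$ unless $|u-1|\le\Phi$, and hence $\|D\zeta\|\le C(1+\log^2|u-1|)$. This bound is locally in every $L^r$. An everywhere differentiable function of one variable with integrable derivative is absolutely continuous (Rudin 1987, Theorem 7.21). Applying this on coordinate lines gives $\zeta\in W^{1,r}_{\rm loc}$.\fin

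\hd{Step 5} Claim 1 holds.

\hd{Proof} Let $\sigma=0$ and
\[d(z)=\tfrac14-\big((z_1-3)^2+(z_2-3)^2-1\big)^2-\sum_{i=3}^{n-1}(z_i-3)^2.\]
On a neighborhood of $\{d\ge0\}$, let $\tau$ be the gradient of the polar angle of $(z_1-3,z_2-3)$. Choose $\vartheta_1,\vartheta_2\in C_c^\infty$ that agree with branches of this angle near $\{d\ge0,\ z_2\ge3\}$ and $\{d\ge0,\ z_2\le3\}$, respectively. Take $\varepsilon$ small enough for all three fields $\tau$, $\nabla\vartheta_1$, and $\nabla\vartheta_2$.

Near each point, $f$ coincides with one of the two demand functions that Step 3 constructs from $\vartheta_1$ and $\vartheta_2$. Let $E$ be the concave $C^2$ solution for that demand function through the point. Differentiating (\ref{pde}) gives $S_f=D^2E$ there. Hence $S_f$ is symmetric and negative semi-definite everywhere. Step 4 gives the required regularity.

Suppose that $f$ is a demand function, and consider the circle
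\[z(t)=(3+\cos t,\ 3+\sin t,\ 3,\dots,3).\]
By Proposition 1, (\ref{red}) has a global solution with $Y(z(0))=1$. On the circle, $\phi$ is a positive constant and $\tau\cdot\dot z=1$. Thus $\psi(t)=(Y(z(t))-1)/\phi$ satisfies $\dot\psi=b(\psi)$ and $\psi(0)=0$. It follows that $\psi(2\pi)>0$, which contradicts $z(2\pi)=z(0)$.\fin

\hd{Step 6} Claim 2 holds.

\hd{Proof} Rescaling $\bar p$ only rescales the utility functions, so let $\bar p=(z^0,1)$. Choose $d$ so that $\{d\ge0\}$ consists of two disjoint closed balls centered at $z^0$ and $z^1$, with $d>0$ at both centers and $\nabla d(z^1)=0$. Let $\vartheta\in C_c^\infty$ equal $0$ near the first ball and $1$ near the second.

For $\sigma=0$, the choices $\tau=0$ and $\tau=\nabla\vartheta$ give the same demand function $f$. Define $f^k$ by $\sigma=\varepsilon/k$, with $\tau=0$ for even $k$ and $\tau=\nabla\vartheta$ for odd $k$. These are $C^1$ demand functions. They converge to $f$ pointwise, and hence under $\rho$ by Theorem 1.

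At $z^1$, all the perturbations vanish. Hence $f^k((z^1,1),u\gamma(z^1))=ux$ for all $u>0$, where $x\gg0$ does not depend on $k$. Write $\phi=\varepsilon\Phi(d)$. For $|u-1|<\phi(z^1)$, put $\psi=(u-1)/\phi(z^1)$. By Proposition 2 and (\ref{inner}),
\[v_{f^k}(ux)\to\begin{cases}\gamma(z^0)\,(1+\phi(z^0)\psi)&\mbox{along even }k,\\ \gamma(z^0)\,(1+\phi(z^0)P(\psi))&\mbox{along odd }k,\end{cases}\]
where $P$ is the time $-1$ map of $\Psi'=b(\Psi)$. Because $P(0)<0$, for small $\eta>0$ the odd limit at $(1+\eta)x$ is less than the even limit at $(1-\eta)x$. Each $v_{f^k}$ is nondecreasing. Hence the sequence converges at no point of the open box between $(1-\eta)x$ and $(1+\eta)x$.\fin

\section*{References}
\begin{description}
\item{[1]} Bianchini, S., Talamini, L.: Rough vector fields with vanishing Lie brackets. arXiv:2611.24175 (2026)
\item{[2]} Colombo, M., Tione, R.: On the commutativity of flows of rough vector fields. J. Math. Pures Appl. 159 (2022); arXiv:2011.08133
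\item{[3]} Dafermos, C. M.: Continuous solutions for balance laws. Ric. Mat. 55, 79--91 (2006)
\item{[4]} Hartman, P.: Ordinary Differential Equations. Wiley, New York (1964)
\item{[5]} Hosoya, Y.: Non-smooth integrability theory. Working paper, November 24 (2016)
\item{[6]} Hosoya, Y.: The relationship between revealed preference and the Slutsky matrix. J. Math. Econ. 70, 127--146 (2017)
\item{[7]} Hosoya, Y.: Recoverability revisited. J. Math. Econ. 90, 31--41 (2020)
\item{[8]} Hosoya, Y.: Consumer optimization and a first-order PDE with a non-smooth system. Oper. Res. Forum 2:66 (2021)
\item{[9]} Hosoya, Y.: Non-smooth integrability theory. arXiv:2203.04770 (2022)
\item{[10]} Hurwicz, L., Uzawa, H.: On the integrability of demand functions. In: Chipman, J. S., et al. (Eds.) Preferences, Utility and Demand, pp. 114--148. Harcourt Brace Jovanovich, New York (1971)
\item{[11]} Kihlstrom, R., Mas-Colell, A., Sonnenschein, H.: The demand theory of the weak axiom of revealed preference. Econometrica 44, 971--978 (1976)
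\item{[12]} Lions, P.-L., Perthame, B., Tadmor, E.: A kinetic formulation of multidimensional scalar conservation laws and related equations. J. Amer. Math. Soc. 7, 169--191 (1994)
\item{[13]} Luzzatto, S., Tureli, S., War, K.: A Frobenius theorem for corank-1 continuous distributions in dimensions two and three. arXiv:1411.5896, revised version (2016)
\item{[14]} Mas-Colell, A.: The recoverability of consumers' preferences from market demand behavior. Econometrica 45, 1409--1430 (1977)
\item{[15]} Minty, G. J.: Monotone (nonlinear) operators in Hilbert space. Duke Math. J. 29, 341--346 (1962)
\item{[16]} Rampazzo, F., Sussmann, H. J.: Commutators of flow maps of nonsmooth vector fields. J. Differential Equations 232, 134--175 (2007)
\item{[17]} Richter, M. K.: Revealed preference theory. Econometrica 34, 635--645 (1966)
\item{[18]} Rudin, W.: Real and Complex Analysis, third ed. McGraw-Hill (1987)
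\item{[19]} Yao, L.: On rough Frobenius-type theorems and their H\"older estimates. Ph.D. thesis, arXiv:2210.09143 (2022)
\item{[20]} Young, L. C.: An inequality of the H\"older type, connected with Stieltjes integration. Acta Math. 67, 251--282 (1936)
\end{description}

\end{document}
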